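\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\hs}{\mathfrak{h}_{\mathrm{sys}}}
\newcommand{\ho}{\mathfrak{h}_{\mathrm{osc}}}
\newcommand{\hr}{\mathfrak{h}_{\mathrm{resv}}}
\newcommand{\runin}[1]{\vskip.2cm\textit{#1}.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Elimination of an oscillator mode]{An elementary proof of the
elimination of an oscillator mode from a quantum stochastic differential
equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A quantum system that reaches a Markovian reservoir only through an
oscillator mode interacts directly with that reservoir in the strong
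coupling limit.  Gough and van Handel obtained this limit by resumming a
Dyson series.  Bouten, van Handel and Silberfarb later derived it, for an
initially empty oscillator, from a quantum stochastic Trotter-Kato theorem.
We give a proof that consists of one substitution and Gronwall's
inequality.  It applies to every initial state and to bounded scattering
interactions of any size.  It also corrects the original statement: in the
presence of scattering, quanta that start in the oscillator contribute an
explicit extra factor to the limit.
\end{abstract}

\keywords{Adiabatic elimination; Quantum stochastic differential equations;
Singular perturbation; Initial slip}

\maketitle

\section{Introduction}

An atom in an optical cavity exchanges light with the outside world in two
stages: it couples to a mode of the cavity, and the mode leaks through a
mirror.  When the leak is fast, one would like to leave the mode out of the
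description.  Gough and van Handel \cite{GvH} formulated this as a limit
problem for the Hudson-Parthasarathy equation
\begin{equation}
\label{eq:qsde}
  dU_t(\eps)=\left\{
    \sqrt{\frac{\gamma}{\eps}}\,\bigl(b\,dA_t^\dag-b^\dag dA_t\bigr)
    -\frac{\gamma}{2\eps}\,b^\dag b\,dt-iH(\eps)\,dt
  \right\}U_t(\eps),
\end{equation}
with $U_0(\eps)=I$ and
\begin{equation}
\label{eq:ham}
  H(\eps)=\frac{1}{\eps}\,E_{11}b^\dag b
  +\frac{1}{\sqrt\eps}\,\bigl(E_{10}b^\dag+E_{01}b\bigr)+E_{00}.
\end{equation}
Here $b$ annihilates a cavity photon, $A_t$ is the annihilation process of
the external field, $E_{ij}=E_{ji}^\dag$ are bounded atomic operators, and
$\gamma/\eps>0$ is the decay rate of the cavity.  Their main theorem states
that, in the interaction picture, the solution converges weakly as
$\eps\to0^+$ to that of an equation for the atom and the field alone.  The
purpose of this article is to obtain the limit by an elementary argument.

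\runin{Previous work}
The proof in \cite{GvH} expands the evolution in a Dyson series and each
term in Wick diagrams.  It bounds the series with estimates from
\cite{Gou05}, finds the diagrams that survive, and resums them.  Convergence
of the series requires $\|E_{11}\|<\gamma/2$.

Bouten and Silberfarb \cite{BS} replaced the expansion by the Trotter-Kato
theorem and a corrector due to Kurtz \cite{Kur}, at the price of truncating
the oscillator.  The simplest proof known to us for the full oscillator is
that of Bouten, van Handel and Silberfarb \cite{BvHS}.  They use the cocycle
property to attach a family of contraction semigroups to each equation,
extend the Trotter-Kato theorem from these semigroups to the cocycles,
deduce an abstract singular perturbation theorem, and verify its hypotheses
for the cavity.  This removes the restriction on $\|E_{11}\|$ and covers many
models that we do not consider; see also \cite{GNW} for several oscillators
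and \cite{TN} for error bounds.  However, the limit theorems of
\cite{BS,BvHS,GNW} require the oscillator to start in its ground state,
whereas the theorem of \cite{GvH} allows any coherent state.

\runin{Statement of the problem}
Let $\tilde U_t(\eps)$ be the interaction picture evolution, and let
$\tilde U_t$ solve the reduced equation (\ref{eq:limit}) below.  Theorem~4.2
of \cite{GvH} (we use the numbering of the arXiv version) asserts that, if
$\|E_{11}\|<\gamma/2$, then
\begin{equation}
\label{eq:claim}
  \lim_{\eps\to0^+}\langle\psi_1|\tilde U_t(\eps)\psi_2\rangle
  =\langle\psi_1|\tilde U_t\psi_2\rangle
\end{equation}
for all $\psi_1,\psi_2$ in a dense exponential domain.

This assertion needs a correction: \emph{it can fail when $E_{11}\ne0$ and
both vectors contain cavity photons} (Example~\ref{ex:detuned}).  We will
show that for $t>0$ the weak limit exists on the whole Hilbert space and
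equals
$$
  \tilde U_t\,(I+iE_{11}/\gamma)^{-b^\dag b},
$$
whatever the size of $E_{11}$.  This proves (\ref{eq:claim}) in every case in
which it is true.  In particular, it holds for all vectors if $E_{11}=0$, and
for all $E_{11}$ if one of the two vectors has an empty cavity.  The two
companion theorems of \cite{GvH}, on atomic observables and output fields,
are proved and corrected in the same way.  The extra factor is an
\emph{initial slip}, a familiar effect in classical adiabatic elimination
\cite{HL}.  To our knowledge it has not been noted for this theorem.

Our method is to read (\ref{eq:qsde}) as a system of ordinary differential
equations for the $n$-photon amplitudes $x_n$, and to form the sum
$w=\sum_nZ^nx_n/n!$.  For an explicit operator-valued function $Z$ the
singular terms cancel, and $w$ solves the limit equation up to an error whose
integral is $O(\sqrt\eps)$.  The only a priori bound needed is unitarity.  We
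use no Dyson series, no cocycle property and no approximation theorem for
semigroups.

The substitution has two precedents.  For an empty cavity, the terms $n\le2$
of $w$ amount to Kurtz's corrector as it is used in \cite{BvHS}.  Also,
J\"ager et al.\ \cite{JSM} derive approximate master equations by displacing
the oscillator by an operator-valued amplitude, which obeys a linear equation
similar to ours.  What we add is a term in $Z$ that follows the initial
emptying of the cavity, so that a single estimate handles both this transient
and the slow dynamics.

\section{Preliminaries}

The Hilbert space is $\mathfrak h=\hs\otimes\ho\otimes\hr$, where
$\ho=\Gamma(\mathbb C)$ and $\hr=\Gamma(L^2(\mathbb R_+))$ are Boson Fock
spaces.  Operators are identified with their ampliations, and inner products
are antilinear in the first argument.  The exponential vectors
$e(f)=\bigoplus_nf^{\otimes n}/\sqrt{n!}$ satisfy
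$\langle e(f)|e(g)\rangle=e^{\langle f|g\rangle}$.  They are linearly
independent, and they span a dense subspace when $f$ runs through a dense set
\cite{Par}.  In $\ho$ we have $b\,e(\alpha)=\alpha\,e(\alpha)$, and $P_n$
denotes the projection onto the unit vector
$|n\rangle=b^{\dag n}e(0)/\sqrt{n!}$.

\runin{Matrix elements}
From quantum stochastic calculus we need only the existence of the processes
under study and the basic formula for their matrix elements \cite{HP}.  With
$\Lambda_t$ the gauge process, a solution of
$$
  dU_t=\{L_{11}\,d\Lambda_t+L_{10}\,dA_t^\dag+L_{01}\,dA_t+L_{00}\,dt\}U_t,
  \qquad U_0=I,
$$
satisfies, for $\xi,\eta$ in the initial space and $h,g\in L^2(\mathbb R_+)$,
\begin{equation}
\label{eq:weak}
\begin{gathered}
  \langle\xi\otimes e(h)|(U_t-I)\,\eta\otimes e(g)\rangle
  =\int_0^t\langle G(s)^\dag\xi\otimes e(h)|U_s\,\eta\otimes e(g)\rangle\,ds,\\
  G=h^*g\,L_{11}+h^*L_{10}+g\,L_{01}+L_{00}.
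\end{gathered}
\end{equation}
Equation (\ref{eq:qsde}) has initial space $\hs\otimes\ho$ and unbounded
coefficients.  It has a unique unitary solution, which satisfies
(\ref{eq:weak}) whenever $\xi$ has finitely many photons; see \cite{Fag} and
\cite[section~3.1]{BvHS}.  (Both sides are continuous in $\eta,h,g$, so it is
immaterial on which dense sets the formula is first given.)

\runin{The interaction picture}
Let $V_t(\eps)$ be the solution of (\ref{eq:qsde}) when all $E_{ij}$ vanish.
As in \cite{GvH}, the object of study is
$$
  \tilde U_t(\eps)=V_t(\eps)^\dag U_t(\eps).
$$
Since $\tilde U_0(\eps)=I$, we fix a time $t>0$ from now on.

\section{Strong coupling limit}

One expects a rapidly decaying cavity to do two things to the field.  It
reflects the incoming light with a change of sign, and it releases its initial
content in a flash of duration of order $\eps$.  We choose test functions that
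can describe both effects.  For the first, let
$$
  r=1-2\chi_{[0,t]}.
$$
For the second, we use the following class.

\begin{definition}
A \emph{pulse} is a continuous function $k:\mathbb R_+\to\mathbb C$ such that
$e^{\gamma\tau/2}k(\tau)$ is bounded.  We write
$k_\eps(s)=\eps^{-1/2}k(s/\eps)$.
\end{definition}

Pulses are dense in $L^2(\mathbb R_+)$.  The map $k\mapsto k_\eps$ preserves
inner products and multiplies the $L^1$ norm by $\sqrt\eps$, so $k_\eps\to0$
weakly in $L^2$.  Hence, for $f_1,f_2\in L^2(\mathbb R_+)$ and pulses $k,l$,
\begin{equation}
\label{eq:orth}
  \langle rf_1+k_\eps|rf_2+l_\eps\rangle
  \xrightarrow{\eps\to0^+}\langle f_1|f_2\rangle+\langle k|l\rangle.
\end{equation}

In the presence of the atom, the decay of the cavity is governed by
$$
  K=\gamma/2+iE_{11}.
$$
As $E_{11}$ is self-adjoint, $K$ has a bounded inverse and
$\|e^{-K\tau}\|=e^{-\gamma\tau/2}$.  To each pulse we associate the system
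operator
\begin{equation}
\label{eq:hat}
  \hat k=\sqrt\gamma\int_0^\infty k(\tau)^*e^{-K\tau}\,d\tau .
\end{equation}

\section{Limit dynamics}

The reduced equation of \cite{GvH} is
\begin{equation}
\label{eq:limit}
  d\tilde U_t=\left\{(\tilde W-I)\,d\Lambda_t+\tilde L\,dA_t^\dag
  -\tilde L^\dag\tilde W\,dA_t
  -\bigl(\tfrac12\tilde L^\dag\tilde L+i\tilde H\bigr)\,dt\right\}\tilde U_t,
\end{equation}
with $\tilde U_0=I$ and
$$
  \tilde W=K^\dag K^{-1},\qquad
  \tilde L=i\sqrt\gamma\,K^{-1}E_{10},\qquad
  \tilde H=E_{00}+\mathrm{Im}\{E_{01}K^{-1}E_{10}\}.
$$
These operators are bounded, $\tilde W$ is unitary and $\tilde H$ is
self-adjoint.  By \cite{HP}, the equation therefore has a unique solution on
$\hs\otimes\hr$, which is unitary and strongly continuous.  Using
$K+K^\dag=\gamma$, we can write its coefficients as
\begin{equation}
\label{eq:coeff}
\begin{gathered}
  L_{11}=\gamma K^{-1}-2,\qquad L_{10}=i\sqrt\gamma\,K^{-1}E_{10},\\
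  L_{01}=i\sqrt\gamma\,E_{01}K^{-1},\qquad
  L_{00}=-iE_{00}-E_{01}K^{-1}E_{10}.
\end{gathered}
\end{equation}

All our results come from the following limit.  It is proved, together with
the theorems, in section~\ref{sec:proofs}.

\begin{lemma}
\label{lem:key}
Let $u,v\in\hs$, $\alpha\in\mathbb C$, $f,g\in C^1_c(\mathbb R_+)$, and let
$k$ be a pulse.  Then
\begin{multline*}
  \lim_{\eps\to0^+}
  \langle u\otimes e(0)\otimes e(rf+k_\eps)|
    U_t(\eps)\,v\otimes e(\alpha)\otimes e(g)\rangle\\
  =\langle u\otimes e(f)|\tilde U_t\,(e^{\alpha\hat k}v)\otimes e(g)\rangle.
\end{multline*}
\end{lemma}

Applying the lemma once to $V_t(\eps)$ and once to $U_t(\eps)$ gives the main
theorem.

\begin{theorem}
\label{thm:unitary}
Let $E_{ij}=E_{ji}^\dag$ be any bounded system operators, and put
$$
  \Theta=\sum_{n\ge0}\theta^nP_n,\qquad \theta=(I+iE_{11}/\gamma)^{-1}.
$$
Then for every $t>0$ and all $\psi_1,\psi_2\in\mathfrak h$,
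$$
  \lim_{\eps\to0^+}\langle\psi_1|\tilde U_t(\eps)\psi_2\rangle
  =\langle\psi_1|\tilde U_t\Theta\,\psi_2\rangle.
$$
In particular, \textup{(\ref{eq:claim})} holds if $E_{11}=0$, or
$P_0\psi_2=\psi_2$, or $P_0\psi_1=\psi_1$.  In the first two cases
$\tilde U_t(\eps)\psi_2\to\tilde U_t\psi_2$ in norm.
\end{theorem}

For observables, the role of $\theta$ is played by the map
$$
  \Phi(X)=\int_0^\infty\gamma e^{-\gamma\tau}\,
  e^{iE_{11}\tau}Xe^{-iE_{11}\tau}\,d\tau
$$
on the bounded operators of $\hs\otimes\hr$.  It describes a photon that stays
in the cavity for a time $\eps\tau$, with $\tau$ exponentially distributed,
and meanwhile rotates the atom by $e^{-iE_{11}\tau}$.

\begin{theorem}
\label{thm:atom}
In the setting of Theorem~\ref{thm:unitary}, for any bounded system operator
$E$,
$$
  \lim_{\eps\to0^+}\langle\psi_1|U_t(\eps)^\dag E\,U_t(\eps)\psi_2\rangle
  =\sum_{n\ge0}\langle\psi_1|\Phi^n(\tilde U_t^\dag E\tilde U_t)P_n\psi_2\rangle.
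$$
The same holds with $\tilde U_t(\eps)$ in place of $U_t(\eps)$.
\end{theorem}

In each of the three cases listed in Theorem~\ref{thm:unitary}, the right side
reduces to $\langle\psi_1|\tilde U_t^\dag E\tilde U_t\psi_2\rangle$, as stated
in \cite[Theorem~4.3]{GvH}.  Two examples show that $\Theta$ and $\Phi$ cannot
be omitted in general.

\begin{example}
\label{ex:detuned}
Take $\hs=\mathbb C$, $E_{11}=\omega\ne0$, and all other $E_{ij}$ zero.  This
is a detuned cavity without an atom, and it can be solved by hand:
$$
  U_t(\eps)\,e(\alpha)\otimes e(0)=e(\beta_t)\otimes
  e\bigl(\sqrt{\gamma/\eps}\;\beta\,\chi_{[0,t]}\bigr),
  \qquad \beta_s=\alpha e^{-Ks/\eps}.
$$
Setting $\omega=0$ gives the action of $V_t(\eps)$.  For
$\psi_j=e(\alpha_j)\otimes e(0)$ we find
$$
  \langle\psi_1|\tilde U_t(\eps)\psi_2\rangle=
  \exp\left\{\alpha_1^*\alpha_2\,
  \frac{\gamma+i\omega e^{-(\gamma+i\omega)t/\eps}}{\gamma+i\omega}\right\}
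  \xrightarrow{\eps\to0^+}e^{\alpha_1^*\alpha_2\theta},
$$
in agreement with Theorem~\ref{thm:unitary}.  But
$\langle\psi_1|\tilde U_t\psi_2\rangle=e^{\alpha_1^*\alpha_2}$, so
(\ref{eq:claim}) fails for $\alpha_1=\alpha_2=1$, however small $\omega$ is.

The discrepancy arises in \cite[section~4]{GvH}, where a coefficient
$\check E_{00}(s,\eps)$ is replaced by its pointwise limit.  That coefficient
contains the term $\alpha_1^*\alpha_2E_{11}\,\eps^{-1}e^{-\gamma s/\eps}$,
which tends to zero for each $s>0$ although its integral does not.
\end{example}

\begin{example}
Take $\hs=\mathbb C^2$, $E_{11}=\omega\sigma_z$, all other $E_{ij}$ zero, and
the reservoir in its vacuum.  Then $\tilde U_t$ leaves the state unchanged,
while $\Phi(\sigma_+)=\gamma(\gamma-2i\omega)^{-1}\sigma_+$.  By
Theorem~\ref{thm:atom}, $n$ initial photons multiply the expectation of
$\sigma_+$ by $\gamma^n(\gamma-2i\omega)^{-n}$ in the limit.  This is an
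instance of the well-known dephasing of a qubit by cavity photons \cite{Gam}.
\end{example}

\section{Limit output fields}

The outgoing light is described by the Weyl operators $W(g)$,
$g\in L^2(\mathbb R_+)$.  These are the unitaries on $\hr$ determined by
\begin{equation}
\label{eq:weyl}
  \langle e(h_1)|W(g)e(h_2)\rangle=
  \exp\bigl\{\langle h_1|h_2\rangle+\langle h_1|g\rangle
  -\langle g|h_2\rangle-\tfrac12\|g\|^2\bigr\}.
\end{equation}
Write $g_{t]}=g\chi_{[0,t]}$.  We treat field and system observables jointly.

\begin{theorem}
\label{thm:field}
In the setting of Theorem~\ref{thm:unitary}, let $E$ be a bounded system
operator, $g\in L^2(\mathbb R_+)$, and
$X=\tilde U_t^\dag E\,W(-g_{t]})\tilde U_t$.  Then
$$
  \lim_{\eps\to0^+}
  \langle\psi_1|U_t(\eps)^\dag E\,W(g_{t]})U_t(\eps)\psi_2\rangle
  =\sum_{n\ge0}\langle\psi_1|\Phi^n(X)P_n\psi_2\rangle.
$$
\end{theorem}

Theorem~5.1 of \cite{GvH} concerns $E=I$ and gives the limit as
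$\langle\psi_1|X\psi_2\rangle$.  This value is again correct in the three
cases of Theorem~\ref{thm:unitary}.  It is correct for all vectors exactly
when $\Phi(X)=X$.  That is equivalent to $[E_{11},X]=0$, since integration by
parts gives $i[E_{11},\Phi(X)]=\gamma(\Phi(X)-X)$.

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:key}}

Let $0<\eps\le1$ and $0\le s\le t$.  A dot denotes $d/ds$, and $c\ge1$ denotes
constants independent of $\eps$, $s$ and $n$.  Put
$$
  B=-iE_{10}-\sqrt\gamma\,g,\qquad
  C=-iE_{01}-\sqrt\gamma\,f^*,\qquad
  Q=CK^{-1}B-iE_{00}.
$$
These are $C^1$ functions of $s$, independent of $\eps$, with values in the
bounded operators on $\hs$.

\runin{Step 1: the photon amplitudes}
Let $h=rf+k_\eps$, and define $x_n(s)\in\hs$ by
$$
  \langle u'|x_n(s)\rangle=
  \langle u'\otimes b^{\dag n}e(0)\otimes e(h)|
  U_s(\eps)\,v\otimes e(\alpha)\otimes e(g)\rangle,\qquad u'\in\hs.
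$$
We must find the limit of $x_0(t)$.  As $U_s(\eps)$ is unitary and
$\|h\|\le\|f\|+\|k\|$,
\begin{equation}
\label{eq:apriori}
  \|x_n(s)\|\le c\sqrt{n!},\qquad x_n(0)=e^{\langle h|g\rangle}\alpha^nv.
\end{equation}
On $[0,t]$ we have $h=-f+k_\eps$, so (\ref{eq:weak}) is the weak integral form
of
\begin{equation}
\label{eq:ode}
  \dot x_n=-\frac n\eps\,Kx_n
  +\frac{1}{\sqrt\eps}\,(C+\sqrt\gamma\,k_\eps^*)\,x_{n+1}
  +\frac{n}{\sqrt\eps}\,Bx_{n-1}-iE_{00}x_n,
\end{equation}
where $x_{-1}=0$.  For fixed $\eps$ the right side is $O((n+1)\sqrt{n!})$,
uniformly in $s$.  Thus each $x_n$ is Lipschitz, the right side is continuous,
and (\ref{eq:ode}) holds in norm.

\runin{Step 2: the substitution}
Define
$$
  D(s)=\sqrt\gamma\int_{s/\eps}^\infty k(\tau)^*e^{-K(\tau-s/\eps)}\,d\tau,
  \qquad Z=D+\sqrt\eps\,CK^{-1},
$$
and
$$
  w=\sum_{n\ge0}\frac{Z^nx_n}{n!}.
$$
By the bounds of Step 1, this series and its termwise derivative converge
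uniformly in $s$ for fixed $\eps$.  Since
$\dot D=DK/\eps-\sqrt{\gamma/\eps}\,k_\eps^*$, we have the two identities
$$
  -\frac1\eps\,ZK+\frac{1}{\sqrt\eps}\,(C+\sqrt\gamma\,k_\eps^*)=-\dot D,
  \qquad
  \frac{1}{\sqrt\eps}\,ZB-iE_{00}=Q+\frac{1}{\sqrt\eps}\,DB.
$$
Differentiate $w$, insert (\ref{eq:ode}), and collect the coefficient of
$x_n/n!$.  By the first identity, the first two terms of (\ref{eq:ode})
contribute $-nZ^{n-1}\dot D$.  By the second, the last two contribute
$Z^n(Q+DB/\sqrt\eps)$.  Therefore
\begin{equation}
\label{eq:error}
  \dot w-Qw=\sum_{n\ge0}\frac1{n!}\left\{
  \frac{d(Z^n)}{ds}-nZ^{n-1}\dot D+[Z^n,Q]+\frac{1}{\sqrt\eps}\,Z^nDB
  \right\}x_n.
\end{equation}

\runin{Step 3: the error is small}
Let
$$
  \rho(s)=\sqrt\eps+\frac{1}{\sqrt\eps}\,e^{-\gamma s/2\eps},
  \qquad\text{so that}\quad
  \int_0^t\rho(s)\,ds\le(t+2/\gamma)\sqrt\eps.
$$
As $k$ is a pulse, $\|D\|+\eps\|\dot D\|\le c\,e^{-\gamma s/2\eps}$.  Moreover
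$D$ and $\dot D$ commute, both being functions of $K$.  Hence $\|Z\|\le c$,
and each of the four operators
$$
  \dot Z-\dot D=\sqrt\eps\,\dot CK^{-1},\quad
  [\dot D,Z]=\sqrt\eps\,[\dot D,CK^{-1}],\quad
  [Z,Q],\quad \frac{1}{\sqrt\eps}\,DB
$$
has norm at most $c\rho$.  By the product rule,
$$
  \frac{d(Z^n)}{ds}-nZ^{n-1}\dot D=\sum_{j=0}^{n-1}Z^{n-1-j}
  \bigl\{(\dot Z-\dot D)Z^j+[\dot D,Z^j]\bigr\},
$$
and $\|[T,Z^j]\|\le j\|Z\|^{j-1}\|[T,Z]\|$ for any bounded $T$.  So the
operator in braces in (\ref{eq:error}) has norm at most $(n+1)^2c^{n+1}\rho$.
Since $\sum_n(n+1)^2c^{n+1}/\sqrt{n!}$ converges, (\ref{eq:apriori}) gives
$\|\dot w-Qw\|\le c\rho$.  Let $Y$ be the operator solution of $\dot Y=QY$,
$Y(0)=I$.  Gronwall's inequality now yields
\begin{equation}
\label{eq:gronwall}
  \|w(t)-Y(t)w(0)\|\le c\sqrt\eps.
\end{equation}

\runin{Step 4: identifying the limit}
As $\eps\to0^+$, we have $Z(t)\to0$ and $Z(0)\to\hat k$ in norm.  By
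(\ref{eq:apriori}), it follows that $w(t)-x_0(t)\to0$ and
$$
  w(0)=e^{\langle h|g\rangle}e^{\alpha Z(0)}v\longrightarrow
  e^{\langle rf|g\rangle}e^{\alpha\hat k}v.
$$
Thus $x_0(t)\to e^{\langle rf|g\rangle}Y(t)e^{\alpha\hat k}v$ by
(\ref{eq:gronwall}).

On the other hand, expanding $Q$ and comparing with (\ref{eq:coeff}) gives
$$
  f^*g\,L_{11}+f^*L_{10}+g\,L_{01}+L_{00}=Q-2f^*g.
$$
Define $z(s)\in\hs$ by $\langle u'|z(s)\rangle=\langle u'\otimes e(f)|
\tilde U_s\,(e^{\alpha\hat k}v)\otimes e(g)\rangle$.  By (\ref{eq:weak}),
$\dot z=(Q-2f^*g)z$, and $z(0)=e^{\langle f|g\rangle}e^{\alpha\hat k}v$.  As
$\langle f|g\rangle-2\int_0^tf^*g\,ds=\langle rf|g\rangle$, we obtain
$$
  z(t)=e^{\langle rf|g\rangle}Y(t)e^{\alpha\hat k}v=\lim_{\eps\to0^+}x_0(t),
$$
which is the assertion of the lemma.\qed

\subsection{Proof of Theorem \ref{thm:unitary}}

Both $\tilde U_t(\eps)$ and $\tilde U_t\Theta$ are contractions, so it suffices
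to consider $\psi_j=v_j\otimes e(\alpha_j)\otimes e(f_j)$ with
$f_j\in C_c^1(\mathbb R_+)$.  Take the pulse
$k(\tau)=\alpha_1\sqrt\gamma\,e^{-\gamma\tau/2}$.  Then $\|k\|=|\alpha_1|$, and
$\hat k=\alpha_1^*\theta$ by (\ref{eq:hat}).  Put
$$
  \zeta_\eps=v_1\otimes e(0)\otimes e(rf_1+k_\eps),
$$
so that $\|\zeta_\eps\|\to\|\psi_1\|$ by (\ref{eq:orth}).

As in \cite{BS}, we handle $V_t(\eps)$ as the special case in which all
$E_{ij}$ vanish.  There $\tilde U_t=I$ and $\theta=I$, so Lemma~\ref{lem:key}
gives $\langle\zeta_\eps|V_t(\eps)\psi_1\rangle\to\|\psi_1\|^2$.  Expanding
the square shows that $\|V_t(\eps)\psi_1-\zeta_\eps\|\to0$.  The lemma for the
given $E_{ij}$ then yields
\begin{multline*}
  \langle\psi_1|\tilde U_t(\eps)\psi_2\rangle
  =\langle\zeta_\eps|U_t(\eps)\psi_2\rangle+o(1)\\
  \longrightarrow\langle v_1\otimes e(f_1)|
  \tilde U_t\,(e^{\alpha_1^*\alpha_2\theta}v_2)\otimes e(f_2)\rangle
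  =\langle\psi_1|\tilde U_t\Theta\,\psi_2\rangle,
\end{multline*}
where the last equality uses
$\langle e(\alpha_1)|P_ne(\alpha_2)\rangle=(\alpha_1^*\alpha_2)^n/n!$.

For the special cases, note that $\Theta=I$ if $E_{11}=0$, that
$\Theta P_0=P_0\Theta=P_0$, and that $P_0$ commutes with $\tilde U_t$.  If
$\Theta\psi_2=\psi_2$, the vectors $\tilde U_t(\eps)\psi_2$ have the same norm
as their weak limit $\tilde U_t\psi_2$, so they converge in norm.\qed

\begin{remark}
For an empty cavity the norm convergence is uniform on bounded time intervals,
as in \cite{BvHS}.  Indeed, when $k=0$ and $\alpha=0$, all errors in the proof
of the lemma are $O(\sqrt\eps)$ uniformly in $t\le T$.  So for
$\psi_1,\psi_2\in P_0\mathfrak h$ the limit (\ref{eq:claim}) is uniform in
$t\le T$.  As the operators are contractions, it is also uniform for $\psi_1$
in the compact set $\{\tilde U_s\psi_2:s\le T\}$.  Taking
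$\psi_1=\tilde U_t\psi_2$ gives the claim.
\end{remark}

\subsection{Proof of Theorems \ref{thm:atom} and \ref{thm:field}}

Theorem~\ref{thm:atom} is the case $g=0$ of Theorem~\ref{thm:field}, together
with the fact that $V_t(\eps)$ commutes with $E$.  To prove
Theorem~\ref{thm:field}, we give the initial flash a Fock space of its own.
Let
$$
  \mathfrak k=\hs\otimes\Gamma(L^2(\mathbb R_+))\otimes\hr,
$$
where $E$, $W(\cdot)$ and $\tilde U_t$ act trivially on the middle factor.
Let $\mathcal T\subset\mathfrak k$ be the dense subspace spanned by the vectors
$u\otimes e(k)\otimes e(f)$, with $k$ a pulse and $f\in C^1_c(\mathbb R_+)$.
By linear independence of exponential vectors,
$$
  J_\eps\,u\otimes e(k)\otimes e(f)=u\otimes e(0)\otimes e(rf+k_\eps)
$$
defines a linear map $J_\eps:\mathcal T\to\mathfrak h$.  Since
$rg_{t]}=-g_{t]}$, equations (\ref{eq:orth}) and (\ref{eq:weyl}) give
\begin{equation}
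\label{eq:J}
  \langle J_\eps\xi_1|E\,W(g_{t]})J_\eps\xi_2\rangle\longrightarrow
  \langle\xi_1|E\,W(-g_{t]})\xi_2\rangle,\qquad\xi_1,\xi_2\in\mathcal T.
\end{equation}
In particular $\|J_\eps\xi\|\to\|\xi\|$.

Next let $S:\mathfrak h\to\mathfrak k$ act as the identity on $\hr$ and send
$v\otimes|n\rangle$ to the $\hs$-valued $n$-particle function
$$
  (\tau_1,\dots,\tau_n)\longmapsto\gamma^{n/2}e^{-K(\tau_1+\dots+\tau_n)}v.
$$
Integrating over $\tau_1,\dots,\tau_n$ shows that $S$ is an isometry and that
$S^\dag XS=\sum_n\Phi^n(X)P_n$.  It also shows that the partial inner product
of $e(k)$ with $S(v\otimes e(\alpha))$ is $e^{\alpha\hat k}v$.
Lemma~\ref{lem:key} therefore says that
$$
  \langle J_\eps\xi|U_t(\eps)\psi\rangle\longrightarrow
  \langle\xi|\tilde U_tS\psi\rangle,\qquad\xi\in\mathcal T,
$$
for $\psi$ in a dense subspace, and hence for all $\psi\in\mathfrak h$.
Expanding the square, we get
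\begin{equation}
\label{eq:dist}
  \|U_t(\eps)\psi-J_\eps\xi\|\longrightarrow\|\tilde U_tS\psi-\xi\|.
\end{equation}

Given unit vectors $\psi_1,\psi_2$ and $\delta>0$, choose $\xi_j\in\mathcal T$
within $\delta$ of $\tilde U_tS\psi_j$.  By (\ref{eq:J}) and (\ref{eq:dist}),
every limit point of
$\langle U_t(\eps)\psi_1|E\,W(g_{t]})U_t(\eps)\psi_2\rangle$ lies within
$2\delta(2+\delta)\|E\|$ of
$$
  \langle\tilde U_tS\psi_1|E\,W(-g_{t]})\tilde U_tS\psi_2\rangle
  =\langle\psi_1|S^\dag XS\,\psi_2\rangle.
$$
Letting $\delta\to0$ finishes the proof.\qed

\end{document}
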